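\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\ee{\epsilon}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Inscribed circular nets: smooth convergence\\ and the optimal order of approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A curvature line parametrization without umbilic points is shown to be a limit of circular nets inscribed in the surface, with error $O(\ee^2)$ in all derivatives. The same holds for planar quadrilateral nets and conjugate nets without flat points. The leading error term is expressed through the Laplace invariants. Outside an explicit exceptional class, no discrete nets, inscribed or not, converge faster. If umbilic or flat points are present, inscribed approximations may fail to exist. It is then enough to let the vertices near these points leave the surface by $O(\ee^4)$, and the exponent $4$ is sharp.
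\end{abstract}

\section{Introduction}

A map from a part of the square lattice to $\bbR^3$ is a discrete conjugate net if the four vertices of each face are coplanar, and a circular net if they are concyclic. These are the standard discrete counterparts of conjugate nets and of curvature line parametrizations \cite{BS}, and they are used in the design of freeform structures \cite{LPW}.

Bobenko, Matthes and Suris \cite{BMS} (see also \cite{M}) proved that the smooth nets are locally limits of the discrete ones, with all derivatives. The rate stated there is $O(\ee)$, where $\ee$ is the mesh size, and the vertices need not lie on the surface. The work closest to ours is that of Bobenko and Tsarev \cite[Section~4]{BT}. They construct nets with all vertices on the surface and with error $O(\ee^2)$ in the maximum norm. They assume that there are no umbilic points in the circular case and no parabolic points in the conjugate case. The error of their nets oscillates from vertex to vertex, and in general these nets do not converge smoothly with this order.

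Here we show that the three properties can be had at once: vertices on the surface, order $\ee^2$, and convergence of all derivatives. For conjugate nets we exclude only flat points, which a generic surface does not have; parabolic curves are allowed. We also show that the order $\ee^2$ is optimal and determine the nets for which it can be improved. It is natural to ask whether umbilic and flat points could be allowed as well. The answer is negative, even if one asks only for an error $o(\ee)$ in the maximum norm. What holds without any assumption is a slightly weaker statement. Vertices near such points stay within $O(\ee^4)$ of the surface, and all other vertices lie on it.

The existence proof follows Strang's method \cite{St}: a formal solution of high accuracy is corrected by means of a stability estimate for the linearized scheme. A fixed point correction of sampled quadrilateral meshes was used for a different geometric constraint in \cite{JRT}. Our proofs do not rely on the approximation theorems of \cite{BMS,BT}.

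Section~\ref{sec-local} deals with a single quad and its behavior under displacement of the vertices. Section~\ref{sec-global} contains the main result, Theorem~\ref{th-main}, and the lower bound, Theorem~\ref{th-opt}. The two examples with umbilic and flat points are given in Section~\ref{sec-umb}. An interpolation inequality is proved in the Appendix.

Throughout, smooth means $C^\infty$, and $\Omega\subset\bbR^2$ is an open set with coordinates $x=(u,v)$. The map $f:\Omega\to\bbR^3$ is a smooth immersion with unit normal $n$, and
\begin{equation}\label{conj}
f_{uv}=af_u+bf_v .
\end{equation}
We put $E=|f_u|^2$, $G=|f_v|^2$, $L=n\cdot f_{uu}$, $N=n\cdot f_{vv}$. The Laplace invariants of (\ref{conj}) are
$$
h=ab-a_u,\qquad k=ab-b_v .
$$
Two cases are treated together.
\begin{itemize}
\item[(Q)] $f$ is an arbitrary conjugate net. A \emph{discrete net} means a discrete conjugate net, and $\Sigma=\{L=N=0\}$ is the set of flat points.
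\item[(C)] $f_u\cdot f_v=0$, so that $f$ is a curvature line parametrization. A \emph{discrete net} means a circular net, and $\Sigma=\{LG=NE\}$ is the set of umbilic points.
\end{itemize}
For a compact set $K\subset\Omega$ let $K^\ee=K\cap\ee\bbZ^2$. The faces of a net on $K^\ee$ correspond to the lattice squares with all four vertices in $K$. A net is \emph{inscribed} if all its vertices lie in $f(\Omega)$. We write $\delta_u,\delta_v$ for the forward difference quotients. For a function $g$ on $K^\ee$, the norm $\|g\|_\ell$ is the maximum of $|\delta_u^i\delta_v^jg|$ over $i+j\le\ell$ and over all points where these are defined. All estimates refer to $\ee\to0$ and are uniform on compact sets.

\section{Local results}\label{sec-local}

\subsection{Planar and circular quads}

We use the classical lift of M\"obius geometry (see \cite{BS}). Put $\Lambda(y)=y\in\bbR^3$ in case (Q) and $\Lambda(y)=(y,|y|^2)\in\bbR^4$ in case (C). Planes and spheres are given by equations that are affine in $(y,|y|^2)$. Hence four points, not all on a line, are concyclic exactly when their lifts to $\bbR^4$ are coplanar. In both cases, therefore, the condition on a face is that its $\Lambda$-image be planar. The map $F=\Lambda(f)$ satisfies (\ref{conj}) with the same $a,b$; in case (C) this follows from $f_u\cdot f_v=0$.

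At each $x\in\Omega$ define a linear map $\nu=\nu(x)$ by
$$
\nu y=n\cdot y\quad\mbox{in case (Q)},\qquad
\nu(y,t)=\Big(n\cdot y,\ \frac t2-f\cdot y\Big)\quad\mbox{in case (C)}.
$$
Its kernel is spanned by $F_u,F_v$; we call vectors in this kernel tangent. Choose smooth covectors $\alpha,\beta$ with $\alpha F_u=\beta F_v=1$ and $\alpha F_v=\beta F_u=0$. Then $(\alpha,\beta,\nu)$ is an isomorphism. Put
$$
M_1=\nu F_{uu},\qquad M_2=\nu F_{vv},\qquad \Gamma=hM_1+kM_2 .
$$
In case (Q), $M_1=L$ and $M_2=N$. In case (C), $M_1=(L,E)$ and $M_2=(N,G)$. So $M_1,M_2$ span the range of $\nu$ exactly at the points outside $\Sigma$.

Consider a square of side $\ee$ with center $x$ and a function $g$ on its vertices. Define $Jg=(g_0,g_1,g_2,g_{12})$ by bilinear interpolation:
$$
g\big(x+(s,t)\big)=g_0+sg_1+tg_2+st\,g_{12},\qquad s,t=\pm\ee/2 .
$$
Thus $g_1$ is the mean of $\delta_ug$ over the two horizontal edges, $g_2$ is the mean of $\delta_vg$ over the two vertical edges, and $g_{12}=\delta_u\delta_vg$. If $g$ is smooth, these quantities are averages of $g$ and its derivatives. So $Jg$ is then smooth in $(x,\ee)$, even in $\ee$, and equal to $(g,g_u,g_v,g_{uv})$ at $\ee=0$. Coefficients such as $a,b,\nu,M_i$ are always evaluated at the center $x$.

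Let $Y$ be a quad with $Y_1,Y_2$ close to $F_u,F_v$. There are unique numbers $A,B$ such that $\alpha$ and $\beta$ annihilate $Y_{12}-AY_1-BY_2$. We call
$$
\cD=\nu\,(Y_{12}-AY_1-BY_2)
$$
the \emph{defect} of $Y$. It vanishes exactly when $Y_{12}$ lies in the span of $Y_1,Y_2$, that is, when $Y$ is planar.

\begin{lemma}\label{lem-defect}
For the quad obtained by sampling $F$,
$$
\nu\,(F_{12}-aF_1-bF_2)=-\frac{\ee^2}{12}\,\Gamma+O(\ee^4),
$$
and the defect has the same expansion.
\end{lemma}
\textsl{Proof.} Up to terms $O(\ee^4)$, Taylor's formula gives
$$
F_1=F_u+\frac{\ee^2}{24}(F_{uuu}+3F_{uvv}),\qquad
F_2=F_v+\frac{\ee^2}{24}(F_{vvv}+3F_{uuv}),
$$
$$
F_{12}=F_{uv}+\frac{\ee^2}{24}(F_{uuuv}+F_{uvvv}).
$$
Differentiating (\ref{conj}) we find, modulo tangent vectors,
$$
F_{uuv}\equiv aF_{uu},\qquad F_{uuuv}\equiv aF_{uuu}+(2a_u+ab)F_{uu}.
$$
Hence $\nu(F_{uuuv}-aF_{uuu}-3bF_{uuv})=-2hM_1$. By symmetry the other three terms give $-2kM_2$, which proves the formula. The second claim follows because $A-a$, $B-b$, $\nu F_1$ and $\nu F_2$ are all $O(\ee^2)$. $\Box$

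\medskip
\textit{Remark}. In case (Q) this coefficient appears in \cite[Section~3.1]{BT}. The relative sign of its two terms there has to be reversed, as the symmetry $u\leftrightarrow v$ shows.

\subsection{Quads with displaced vertices}

Fix a smooth function $\chi$ on $\Omega$ and put
$$
X(x,z)=\Lambda\big(f(x)+z\chi(x)n(x)\big),\qquad M_3=\nu X_z(x,0).
$$
Then $M_3=\chi$ in case (Q) and $M_3=(\chi,0)$ in case (C). A \emph{displacement} $w=(\xi,\eta,z)$ sends the lattice point $(u,v)$ to $Y=X(u+\xi,v+\eta,z)$. This vertex lies on the lifted surface whenever $\chi(u+\xi,v+\eta)=0$.

\begin{lemma}\label{lem-lin}
For small $\ee$ and small $J=Jw\in\bbR^{12}$, the defect of the displaced quad is
\begin{equation}\label{defect}
\cD=M_1\xi_2+M_2\eta_1+M_3z_{12}+\lambda z-\frac{\ee^2}{12}\,\Gamma+R(x,\ee,J).
\end{equation}
Here $\lambda z=c_0z_0+c_1z_1+c_2z_2$ with smooth coefficients $c_i(x)$. The function $R$ is smooth, even in $\ee$, and satisfies
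\begin{equation}\label{R}
R=O(\ee^4+\ee^2|J|+|J|^2),\qquad \partial_JR=O(\ee^2+|J|).
\end{equation}
\end{lemma}
\textsl{Proof.} The vertices of the quad are the values at $s,t=\pm\ee/2$ of the smooth map
$$
(s,t)\longmapsto X\big((u+s,v+t,0)+w_0+sw_1+tw_2+st\,w_{12}\big).
$$
So $Y_1,Y_2,Y_{12}$, and with them $A,B,\cD$, are smooth in $(x,\ee,J)$ and even in $\ee$. Lemma~\ref{lem-defect} gives $\cD(x,\ee,0)$. By evenness,
$$
\partial_J\cD(x,\ee,0)=\partial_J\cD(x,0,0)+O(\ee^2).
$$
It remains to compute $\partial_J\cD(x,0,0)$. At $\ee=0$, $J=0$ the vectors $Y_1,Y_2$ are tangent, so the variations of $A$ and $B$ do not contribute. The derivative in the direction $Jw$ is therefore
$$
\nu\cL\big(\xi F_u+\eta F_v+zX_z(\cdot,0)\big),\qquad \cL=\partial_u\partial_v-a\partial_u-b\partial_v,
$$
where $\xi,\eta,z$ now denote the bilinear interpolants. For a scalar function $\phi$ and a vector function $g$,
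$$
\cL(\phi g)=\phi_{uv}\,g+\phi_u(g_v-ag)+\phi_v(g_u-bg)+\phi\,\cL g .
$$
For $g=F_u$ the vectors $g$, $g_v-ag=bF_v$ and $\cL g=a_uF_u+b_uF_v$ are tangent, while $\nu(g_u-bg)=M_1$. This gives the term $M_1\xi_2$, and $g=F_v$ gives $M_2\eta_1$ in the same way. Finally, $g=X_z(\cdot,0)$ gives $M_3z_{12}+\lambda z$. $\Box$

\medskip
Two features of (\ref{defect}) matter below. The linear part contains $\xi$ only through $\xi_2$ and $\eta$ only through $\eta_1$. Also, $\Gamma$ is a combination of $M_1,M_2$ with smooth coefficients, even on $\Sigma$.

\section{Global results}\label{sec-global}

\subsection{Smooth approximation}

\begin{theorem}\label{th-main}
In either case (Q) or (C), let $K\subset\Omega$ be compact and let $U$ be an open set containing $\Sigma\cap K$. For all sufficiently small $\ee$ there is a discrete net $f^\ee$ on $K^\ee$ with the following properties.
\begin{itemize}
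\item[(a)] $\|f^\ee-f\|_\ell=O(\ee^2)$ for every $\ell$. More precisely, there are smooth maps $f^{(1)},f^{(2)},\ldots$, defined near $K$, such that
$$
\Big\|f^\ee-f-\sum_{j=1}^m\ee^{2j}f^{(j)}\Big\|_\ell=O(\ee^{2m+2})\qquad\mbox{for all }\ell,m .
$$
The leading term is $f^{(1)}=\xi^{(1)}f_u+\eta^{(1)}f_v$, where $\xi^{(1)}_v=h/12$ and $\eta^{(1)}_u=k/12$.
\item[(b)] $f^\ee(x)\in f(\Omega)$ for all $x\in K^\ee\setminus U$. The remaining vertices are at distance $O(\ee^4)$ from $f(\Omega)$.
\end{itemize}
In particular, if $K$ contains no flat points in case (Q), or no umbilic points in case (C), one can take $U=\emptyset$, and the nets are inscribed.
\end{theorem}

We first replace the equation $\cD=0$ by a determined system on the whole plane. Choose $\chi$ with compact support in $U\cap\Omega$ and with no zeros on $\Sigma\cap K$. The matrix $M=(M_1,M_2,M_3)$ is then surjective at every point of $K$. Outside $\Sigma$ its first two columns suffice. On $\Sigma\cap K$ the column $M_3$ suffices in case (Q), and $M_1,M_3$ suffice in case (C) because $E>0$.

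So $M$ has the smooth right inverse $S=M^T(MM^T)^{-1}$ on a neighborhood of $K$. Let $\rho$ be a smooth function with compact support in this neighborhood and equal to $1$ near $K$. On each lattice square consider the three equations
\begin{equation}\label{system}
\cP(w):=\begin{pmatrix}\xi_2\\ \eta_1\\ z_{12}\end{pmatrix}
-\frac{\ee^2\rho}{12}\begin{pmatrix}h\\ k\\ 0\end{pmatrix}
+\rho S\big(\lambda z+R(x,\ee,Jw)\big)=0 .
\end{equation}
The terms containing $\rho$ are extended by zero. Where $\rho=1$ we have $M\cP(w)=\cD$, so a small solution of (\ref{system}) gives a discrete net on $K^\ee$. We solve (\ref{system}) first to infinite order in $\ee$ and then exactly.

\begin{lemma}\label{lem-formal}
There is a smooth function $\hat w(x,\ee)$ on $\bbR^2\times\bbR$ with Taylor series $\sum_{m\ge1}\ee^{2m}w^{(m)}(x)$ at $\ee=0$, such that $\cP(\hat w)=O(\ee^m)$ for every $m$. Its first coefficient satisfies
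$$
\xi^{(1)}_v=\rho h/12,\qquad \eta^{(1)}_u=\rho k/12,\qquad z^{(1)}=0 .
$$
\end{lemma}
\textsl{Proof.} Substitute the series into $\cP$, regarded as a function of the center $x\in\bbR^2$ and of $\ee$. Only even powers of $\ee$ occur. By (\ref{R}), the coefficient of $\ee^{2m}$ in $R$ involves only $w^{(1)},\ldots,w^{(m-1)}$, and it is zero for $m=1$. The coefficient of $\ee^{2m}$ in (\ref{system}) thus reads
$$
\big(\xi^{(m)}_v,\ \eta^{(m)}_u,\ z^{(m)}_{uv}\big)^T+\rho S\big(c_0z^{(m)}+c_1z^{(m)}_u+c_2z^{(m)}_v\big)=g^{(m)} .
$$
Here $g^{(m)}$ is a smooth function on $\bbR^2$ determined by the previous coefficients, and $g^{(1)}=\frac{\rho}{12}(h,k,0)^T$.

The third component is a linear hyperbolic equation for $z^{(m)}$ alone, with smooth coefficients. Its Goursat problem with zero data on the coordinate axes has a unique smooth solution on $\bbR^2$, given by Picard iteration. For $m=1$ this solution is zero. The first two components then give $\xi^{(m)}$ and $\eta^{(m)}$ by integration.

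By Borel's lemma, the resulting series is the Taylor series of a smooth function $\hat w$. Then $\cP(\hat w)$ is smooth in $(x,\ee)$ and has zero Taylor series at $\ee=0$. $\Box$

\begin{lemma}\label{lem-stab}
Let $\Pi$ be a square of side at most $T$ composed of lattice squares. Let $e=(\xi,\eta,z)$ be a function on its lattice points that vanishes on the left and lower sides of $\Pi$. Suppose that on every lattice square of $\Pi$
\begin{equation}\label{ineq}
|\xi_2|+|\eta_1|+|z_{12}|\le\kappa+C_0\big(|z_0|+|z_1|+|z_2|+\ee^2|Je|\big).
\end{equation}
Then $\max|e|\le C\kappa/\ee$ for $\ee\le\ee_0$, where $C$ and $\ee_0>0$ depend only on $C_0$ and $T$.
\end{lemma}
\textsl{Proof.} Attach the numbers $\ee\delta_v\xi$ and $\delta_vz$ to each vertical edge, and the numbers $\ee\delta_u\eta$ and $\delta_uz$ to each horizontal edge. They vanish on the left and lower sides of $\Pi$. The level of a vertex is its number of lattice steps from the lower left corner. The level of an edge is the larger of the levels of its ends. Let $\Delta(j)$ be the largest absolute value of the numbers on edges of level at most $j$, with $\Delta(0)=0$. Summing along columns and rows, we get at all vertices of level at most $j$
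\begin{equation}\label{values}
|\xi|,\ |\eta|\le T\Delta(j)/\ee,\qquad |z|\le T\Delta(j).
\end{equation}

Take a square whose upper right vertex has level $j+1$, and write $\Delta=\Delta(j+1)$. On this square $z_0,z_1,z_2$ are $O(\Delta)$. The quantities $\xi_0,\eta_0,\xi_2,\eta_1,z_{12}$ are $O(\Delta/\ee)$, and $\xi_1,\eta_2,\xi_{12},\eta_{12}$ are $O(\Delta/\ee^2)$. So the right side of (\ref{ineq}) is at most $\kappa+C_1\Delta$, with $C_1$ depending only on $C_0,T$.

The values of $\ee\delta_v\xi$ on the left and right edges have sum $2\ee\xi_2$, and those of $\delta_vz$ have difference $\ee z_{12}$. Likewise, the values of $\ee\delta_u\eta$ on the lower and upper edges have sum $2\ee\eta_1$, and those of $\delta_uz$ have difference $\ee z_{12}$. The left and lower edges have level $j$. Every edge of level $j+1$ not on the left or lower side of $\Pi$ is the right or upper edge of such a square. Hence
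$$
\Delta(j+1)\le\Delta(j)+2\ee\big(\kappa+C_1\Delta(j+1)\big).
$$
There are at most $2T/\ee$ levels, so iteration gives $\Delta(j)=O(\kappa)$ for all $j$ when $4C_1\ee\le1$. Now apply (\ref{values}). $\Box$

\medskip
\textsl{Proof of Theorem~\ref{th-main}.} Let $\Pi$ be a square of bounded size, composed of lattice squares and containing the support of $\rho$. We look for a solution $w=\hat w+e$ of (\ref{system}) on $\Pi$, with $e=(\xi,\eta,z)$ vanishing on the left and lower sides. We use the maximum norm for unknowns and equations alike. The derivative of $\cP$ at $\hat w$ is
$$
\cA e=(\xi_2,\eta_1,z_{12})^T+\rho S\big(\lambda z+\partial_JR(x,\ee,J\hat w)\,Je\big).
$$
Since $J\hat w=O(\ee^2)$, we have $\partial_JR=O(\ee^2)$ by (\ref{R}). So every $e$ satisfies (\ref{ineq}) with $\kappa$ a fixed multiple of $\|\cA e\|$. By Lemma~\ref{lem-stab}, $\cA$ is injective. There are three unknowns and three equations per lattice square, so $\cA$ is invertible, and $\|\cA^{-1}\|=O(1/\ee)$.

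Put $\cN(e)=\cP(\hat w+e)-\cP(\hat w)-\cA e$. We have $|Je|=O(\ee^{-2}\|e\|)$, and the second derivatives of $R$ are bounded. So on the ball $\|e\|\le\ee^6$ the map $\cN$ has Lipschitz constant $O(\ee^{4}\cdot\ee^{-2})=O(\ee^2)$. The map
$$
e\longmapsto-\cA^{-1}\big(\cP(\hat w)+\cN(e)\big)
$$
therefore has Lipschitz constant $O(\ee)$ on this ball. By Lemma~\ref{lem-formal} it sends $0$ to an element of norm $O(\ee^m)$ for every $m$. For small $\ee$ it is thus a contraction of the ball, and its fixed point satisfies $\|e\|=O(\ee^m)$ for every $m$. The same bound then holds for each difference quotient of $e$.

Now write $(\xi,\eta,z)$ for the exact solution $\hat w+e$, and put
$$
f^\ee(x)=f(x')+z\,\chi(x')\,n(x'),\qquad x'=x+(\xi,\eta),\quad x\in K^\ee .
$$
All faces have zero defect. They do not degenerate to lines, because $f^\ee_1,f^\ee_2$ are close to $f_u,f_v$. So $f^\ee$ is a discrete net.

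Replacing $\hat w+e$ by $\hat w$ changes $f^\ee$ by $O(\ee^m)$ in each norm $\|\cdot\|_\ell$, for every $m$. The result of the replacement is a smooth function of $(x,\ee)$ with an even Taylor series in $\ee$. Together with Lemma~\ref{lem-formal} this proves (a).

The set $K\setminus U$ is at positive distance from the support of $\chi$. So $\chi(x')=0$ for $x\in K^\ee\setminus U$ and small $\ee$. At the other vertices $z=O(\ee^4)$, because $z^{(1)}=0$. This proves (b). $\Box$

\medskip
\textit{Remark}. In case (C), away from $\Sigma$, take any inscribed nets with $\|f^\ee-f\|_2=O(\ee^2)$. Lemma~\ref{lem-lin} with $z=0$ gives
$$
\xi_2=\ee^2h/12+O(\ee^4),\qquad \eta_1=\ee^2k/12+O(\ee^4).
$$
So the drift described in (a) is forced. If $\xi$ vanishes on a lattice column, then $\xi_2=O(\ee^3)$ next to it, and $h$ must vanish along that line. The circular nets of \cite{BT} agree with $f$ on two initial curvature lines. They therefore cannot satisfy (a) unless $h$ vanishes on one of these lines and $k$ on the other.

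\subsection{The optimal order}

In the next theorem the competing nets need not be inscribed, and no bounds on their difference quotients are assumed.

\begin{theorem}\label{th-opt}
In either case (Q) or (C) the following hold.
\begin{itemize}
\item[(i)] If $\Gamma\neq0$ at some interior point of $K$, there is $c>0$ such that, for all small $\ee$, every discrete net on $K^\ee$ satisfies $\|f^\ee-f\|_0\ge c\ee^2$.
\item[(ii)] If $\Gamma\equiv0$ on $\Omega$, there are discrete nets with property (b) of Theorem~\ref{th-main} and with $\|f^\ee-f\|_\ell=O(\ee^4)$ for every $\ell$.
\item[(iii)] In case (C) without umbilic points, $\Gamma\equiv0$ is equivalent to $h\equiv k\equiv0$. If this holds, the restriction of $f$ to $K^\ee$ is itself circular for small $\ee$.
\end{itemize}
\end{theorem}
\textsl{Proof.} (i) Suppose not. Then along a sequence $\ee\to0$ there are discrete nets whose lifts $Y=\Lambda(f^\ee)$ satisfy $W:=Y-F=o(\ee^2)$. Consequently $W_1,W_2=o(\ee)$ and $W_{12}=o(1)$. Each face is planar, so $Y_{12}=AY_1+BY_2$. Applying $\alpha$ and $\beta$ gives
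$$
A=a+\alpha W_{12}+O(\ee),\qquad B=b+\beta W_{12}+O(\ee).
$$
Now apply $\nu$, and use Lemma~\ref{lem-defect} and $\nu F_1,\nu F_2=O(\ee^2)$. We obtain
\begin{equation}\label{weak}
\frac{\ee^2}{12}\Gamma=\nu(W_{12}-aW_1-bW_2)-(\alpha W_{12})\,\nu W_1-(\beta W_{12})\,\nu W_2+o(\ee^2).
\end{equation}
In particular, $\nu W_{12}=o(\ee)$.

Let $\varphi$ be a smooth function with compact support in the interior of $K$. Multiply (\ref{weak}) by $\ee^2\varphi(x)$ and sum over all squares. After summation by parts, the terms linear in $W$ contribute $O(\max|W|)=o(\ee^2)$.

The quadratic terms are only $o(\ee)$ pointwise, but they telescope. Let $V^+,V^-$ be the values of $\delta_uW$ on the upper and lower edges of a square. Then $W_1=(V^++V^-)/2$ and $W_{12}=(V^+-V^-)/\ee$, so
$$
(\alpha W_{12})\,\nu W_1=\frac{(\alpha V^+)\,\nu V^+-(\alpha V^-)\,\nu V^-}{\ee}-(\alpha W_1)\,\nu W_{12}.
$$
The last term is $o(\ee)\,o(\ee)=o(\ee^2)$. Summation by parts along columns moves the difference quotient in the first term onto the smooth factors $\varphi,\alpha,\nu$. Its contribution is thus $O(\max|V^\pm|^2)=o(\ee^2)$. The term $(\beta W_{12})\,\nu W_2$ is treated in the same way along rows.

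Dividing by $\ee^2$ and passing to the limit, we get $\int\varphi\,\Gamma\,du\,dv=0$ for all $\varphi$. This contradicts the assumption on $\Gamma$.

(ii) If $\Gamma\equiv0$, we can omit the term $(h,k,0)^T$ from (\ref{system}) and still have $M\cP(w)=\cD$ where $\rho=1$. The proof of Theorem~\ref{th-main} then applies with $w^{(1)}=0$.

(iii) The equivalence holds because $M_1,M_2$ are independent. If $h=k=0$, then $a_u=b_v$. So on each lattice square in $\Omega$ there is a function $\mu>0$ with $\mu_u=-b\mu$ and $\mu_v=-a\mu$. It satisfies $\mu_{uv}=h\mu=0$ and $(\mu F)_{uv}=0$. The alternating sums of $\mu$ and of $\mu F$ over the four vertices vanish, so the four values of $F$ are affinely dependent. $\Box$

\medskip
\textit{Remark}. Thus for curvature lines without umbilic points there are only two possibilities. Either sampling is already exact, or the best order on every sufficiently large compact set is $\ee^2$. Surfaces on which all parameter rectangles are circular were classified by Bobenko, Pottmann and R\"orig \cite[Theorem~7.8]{BPR}.

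\section{Umbilic and flat points}\label{sec-umb}

We now show that part (b) of Theorem~\ref{th-main} cannot be improved. Both examples are developable surfaces. For a smooth function $\theta(u)=O(u^3)$, let $\gamma(u)$ be a unit speed curve, defined near $u=0$, with third coordinate $\theta$ and with
$$
\gamma'=\big(\sqrt{1-\theta'^2}\,\cos u,\ \sqrt{1-\theta'^2}\,\sin u,\ \theta'\big).
$$
Put
\begin{equation}\label{dev}
f(u,v)=(u+v)\gamma'(u)-\gamma(u).
\end{equation}
The vectors $f_u=(u+v)\gamma''$ and $f_v=\gamma'$ are orthogonal, and $f_{uv}=f_u/(u+v)$. So $f$ is a curvature line parametrization, with
$$
a=\frac1{u+v},\qquad b=0,\qquad h=\frac1{(u+v)^2},\qquad k=0 .
$$
Its third coordinate, which we call the height, is
$$
r=(u+v)\theta'-\theta .
$$
At $(0,1)$ we have $f_u=(0,1,0)$ and $f_v=(1,0,0)$. Let $\Omega$ be a disc about $(0,1)$ so small that the horizontal projection of $f$ is a diffeomorphism near $\overline\Omega$. Let $K$ be a smaller concentric closed disc.

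The next two theorems assume only that the faces are planar, so they apply to both cases (Q) and (C).

\subsection{A surface without inscribed approximations}

\begin{theorem}\label{th-counter}
There are a smooth curvature line parametrization $f$ of the form (\ref{dev}) and a constant $c>0$ with the following property. For every sufficiently small $\ee$, no inscribed discrete conjugate net on $K^\ee$ satisfies $\|f^\ee-f\|_0\le c\ee$.
\end{theorem}
\textsl{Proof.} Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. Put $u_j=(2/3)^j$ and
$$
\sigma(u)=\sum_{j\ge6}e^{-1/u_j}\,\psi\Big(\frac{u-u_j}{u_j^2}\Big)\,\psi\Big(\frac{1.2\,u_j-u}{0.1\,u_j}\Big),\qquad \theta=(u+1)\sigma .
$$
The terms have disjoint supports, contained in $[u_j,1.2u_j]$. The $m$-th derivative of the $j$-th term is $O(e^{-1/u_j}u_j^{-2m})$. So $\sigma$ is smooth and vanishes to infinite order at $0$. The height is $r=(v-1)\sigma+(u+v)(u+1)\sigma'$. Hence
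\begin{equation}\label{heights}
\begin{array}{ll}
r=0&\mbox{for }\ 0.8\,u_j\le u\le u_j,\\[0.3em]
r=(v-1)\,e^{-1/u_j}&\mbox{for }\ u_j+u_j^2\le u\le1.1\,u_j .
\end{array}
\end{equation}

We claim that for every small $\ee$ one of the steps $u_j$ lies well between two lattice columns. Choose $j$ with $20\le u_j/\ee<30$. Suppose that each of the numbers $u_{j-i}/\ee$, $i=0,\ldots,5$, is at distance less than $1/5$ from an integer $m_i$. Then $|3m_i-2m_{i+1}|<1$, so $3m_i=2m_{i+1}$ for $i=0,\ldots,4$. It follows that $32$ divides $m_0$, which is impossible since $20\le m_0\le30$. So there are a step $u_*$ among the $u_j$ and an integer $i$ with
$$
20\ee\le u_*\le230\ee,\qquad (i+\tfrac15)\ee\le u_*\le(i+\tfrac45)\ee .
$$

The map $f$ is bi-Lipschitz on $\Omega$. For a suitable $c$, an inscribed net with $\|f^\ee-f\|_0\le c\ee$ therefore has the form $f^\ee(x)=f(x')$ with $|x'-x|\le\ee/10$. Consider the columns $i$ and $i+1$ of such a net, in the rows with $|v-1|\le2\ee$. For small $\ee$ we have $u_*^2\le\ee/10$. Then (\ref{heights}) shows that all these vertices of column $i$ have height zero, while in column $i+1$ the height has the sign of $v'-1$, where $x'=(u',v')$. Both signs occur. So there is a face whose two left vertices have height zero and whose two right vertices have heights of different signs (zero counts as a third sign).

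The four points $x'$ of this face are within $\ee/10$ of the vertices of a square of side $\ee$. They form a convex quadrangle with sides of order $\ee$ and angles bounded away from $0$ and $\pi$. For small $\ee$ the horizontal projection of the face is therefore strictly convex. If the face were planar, its height would be an affine function of the horizontal coordinates, vanishing on the line through the two left vertices. The two right vertices lie strictly on one side of this line, so their heights would have the same sign. This is a contradiction. $\Box$

\subsection{The distance from the surface}

Theorem~\ref{th-counter} shows that some vertices must leave the surface. For smooth convergence they must do so even when the surface is analytic, and the exponent in Theorem~\ref{th-main}(b) is the right one.

\begin{theorem}\label{th-four}
Let $f$ be the real analytic parametrization (\ref{dev}) with $\theta=u^5/5$. Let $f^\ee$ be discrete conjugate nets on $K^\ee$ with $\|f^\ee-f\|_\ell=O(\ee^2)$ for every $\ell$. Then the largest distance from a vertex of $f^\ee$ to $f(\Omega)$ is not $O(\ee^p)$ for any $p>4$.
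\end{theorem}
\textsl{Proof.} Suppose that the distance is $O(\ee^p)$ with $p>4$. The surface is a graph, so we can write
$$
f^\ee(x)=f\big(x+(\xi,\eta)\big)+(0,0,\zeta),\qquad \|\zeta\|_0=O(\ee^p).
$$
The triple $(\xi,\eta,\zeta)$ is a smooth function of $x$ and $f^\ee-f$, and it vanishes when $f^\ee-f=0$. By the chain and product rules for differences, it is $O(\ee^2)$ in every norm $\|\cdot\|_\ell$. Lemma~\ref{lem-interp} of the Appendix gives $J\zeta=o(\ee^4)$ on the squares near $(0,1)$.

Take the two adjacent lattice squares with centers $(\bar u,\bar v)$, where $\bar u=\ee/2$ or $3\ee/2$, in a row with $|\bar v-1|\le\ee$. The height of $f$ is $r=vu^4+\frac45u^5$, and $r_u=4u^3(u+v)$. Put $y=(u+v)\xi$. At the vertices of the two squares $u=O(\ee)$, so the height $Z$ of $f^\ee$ there is
$$
Z=r+4u^3y+\Big(\eta u^4+\frac12\xi^2r_{uu}\Big)+\zeta+O(\ee^7).
$$
The expression in parentheses is $O(\ee^6)$ and changes by $O(\ee^7)$ along a vertical edge. So the last three terms contribute $o(\ee^4)$ to $Z_1$ and $Z_{12}$.

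Planarity gives $Z_{12}=AZ_1+BZ_2$. Here $A=a+O(\ee^2)$ and $B=O(\ee^2)$, because $\|f^\ee-f\|_2=O(\ee^2)$. Also $Z_1,Z_2=O(\ee^3)$. Hence $Z_{12}-aZ_1=O(\ee^5)$, where $a=1/(\bar u+\bar v)$. Next,
$$
(u^3)_1=3\bar u^2+\frac{\ee^2}4,\qquad (u^4)_1=4\bar u^3+\bar u\ee^2,\qquad (u^5)_1=5\bar u^4+\frac52\bar u^2\ee^2+\frac{\ee^4}{16}.
$$
These identities give
$$
r_{12}-ar_1=a\Big(\bar u\,(u^4)_1-\frac45(u^5)_1\Big)=-a\Big(\bar u^2\ee^2+\frac{\ee^4}{20}\Big),
$$
$$
(4u^3y)_{12}-a(4u^3y)_1=(12\bar u^2+\ee^2)(y_2-ay_0)+O(\ee^5).
$$
Since $a\to1$, we conclude that
$$
y_2-ay_0=\frac{\bar u^2\ee^2+\ee^4/20}{12\bar u^2+\ee^2}+o(\ee^2).
$$
The fraction equals $\frac{21}{280}\ee^2$ on the first square and $\frac{23}{280}\ee^2$ on the second. But $\|y\|_2=O(\ee^2)$, so $y_2-ay_0$ changes only by $O(\ee^3)$ between adjacent squares. This is a contradiction. $\Box$

\medskip
\textit{Remark}. The surface in Theorem~\ref{th-counter} is not analytic, and Theorem~\ref{th-four} concerns convergence with derivatives. We have not decided whether every real analytic net with umbilic or flat points has inscribed approximations of order $\ee^2$ in the maximum norm alone.

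\appendix
\section*{Appendix}

The following is a lattice version of the usual interpolation inequality for intermediate derivatives.

\begin{lemma}\label{lem-interp}
Let $\zeta$ be a family of functions on $K^\ee$ with $\|\zeta\|_0=O(\ee^p)$, $p>0$, and $\|\zeta\|_\ell=O(1)$ for every $\ell$. Then $J\zeta=O(\ee^q)$ for every $q<p$, uniformly on compact subsets of the interior of $K$.
\end{lemma}
\textsl{Proof.} Choose $\tau\in(0,1)$ with $2\tau\le p-q$, and an integer $\ell\ge3$ with $\tau\ell\ge p$. Put $H=\ee^\tau$. Let $x_0$ be the lower left vertex of a lattice square. Let $P$ be the Newton polynomial of total degree less than $\ell$ that has the same difference quotients of orders less than $\ell$ as $\zeta$ at $x_0$. Then $JP=J\zeta$ on this square.

The difference quotients of $\zeta-P$ of order $\ell$ are bounded, and those of lower order vanish at $x_0$. Summing $\ell$ times gives $\zeta-P=O(H^\ell)$ at the lattice points of $x_0+[0,H]^2$. Hence $P=O(\ee^p)$ at these points.

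For small $\ee$ these points contain an $\ell\times\ell$ subgrid with spacing comparable to $H$. By Lagrange interpolation on this subgrid, the derivatives of $P$ of order at most two are $O(H^{-2}\ee^p)=O(\ee^q)$ on $x_0+[0,H]^2$. The same bound holds for $JP$. $\Box$

\end{document}
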